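\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Balance of the nodal domains of a $G(n,p)$ graph\\ via rotations of four coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Rudelson showed that the two nodal domains of a bulk or an edge eigenvector of a $G(n,p)$ graph have nearly the same size with high probability. We give one short proof for both cases. We show that the law of four coordinates of an eigenvector is almost invariant under the rotations fixing $(1,1,1,1)$, and we test this invariance against a single explicit function. The argument applies to every non-leading eigenvector and gives polynomial error bounds.
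\end{abstract}

\maketitle

\section{Introduction}

The zero set of a Laplace eigenfunction cuts a manifold into pieces called nodal domains. For a graph, one takes an eigenvector of the adjacency matrix and considers the connected components of the two vertex sets on which it is non-negative and non-positive. Dekel, Lee, and Linial \cite{DLL} began the study of these components for the Erd\H{o}s--R\'enyi graph $G(n,p)$. It follows from the later work of Arora and Bhaskara \cite{AB} and of Nguyen, Tao, and Vu \cite{NTV} that for $p\ge n^{-c}$, a non-leading eigenvector typically has no zero coordinates and exactly two nodal domains. Huang and Rudelson \cite{HR} proved that each domain contains about half of the vertices, both in the bulk and at the edge of the spectrum. This note gives a simpler proof of their two theorems.

Let $A$ be the adjacency matrix of $G(n,p)$, and let $\lambda_1\ge\dots\ge\lambda_n$ be its eigenvalues. Let $u$ be a unit eigenvector for $\lambda_\alpha$, chosen by an arbitrary rule, and set
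\[
P=\{i:u(i)\ge0\},\qquad N=\{i:u(i)\le0\}.
\]
Every nodal domain of $u$, strict or not, is contained in $P$ or in $N$.

\begin{thm}[Bulk case]\label{thm:bulk}
There is an absolute constant $c>0$ such that for all sufficiently large $n$, all $p\in[n^{-c},1/2]$, and all $2\le\alpha\le n$,
\[
\PP\left(|P|\vee|N|\ge\Big(\frac12+n^{-1/30}\Big)n\right)\le n^{-1/100}.
\]
\end{thm}

\begin{thm}[Edge case]\label{thm:edge}
For every $\eps>0$ there is $\xi>0$ with the following property. Fix $p\in(0,1)$. For all sufficiently large $n$ and all $2\le \alpha\le n$ with $\min\{\alpha,n-\alpha\}\le n^{\xi}$,
\[
\PP\left(|P|\vee|N|\ge\Big(\frac12+n^{-1/6+\eps}\Big)n\right)\le n^{-\eps}.
\]
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{HR}. The first of those has a constant in place of $n^{-1/30}$ and assumes $\alpha\in[\kappa n,n-\kappa n]$. The second assumes $\min\{\alpha,n-\alpha\}\le(\log n)^{\rho\log\log n}$.

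The two cases are treated by different methods in \cite{HR}. The bulk case combines the asymptotic normality of eigenvectors \cite{BHY}, which is proved by Dyson Brownian motion, with no-gaps delocalization \cite{RVgaps} and polynomial approximation in a weighted Sobolev space. The edge case needs the isotropic local law and level repulsion at the edge. The latter is obtained by Green function comparison and is then transferred to minors and to their rank one perturbations. Asymptotic normality has since been proved for the extreme eigenvectors as well \cite{HHW}, with an unspecified polynomial rate. We use none of these results.

Our proof has three steps. Remove four vertices and condition on the remaining minor. By the central limit theorem, the projections of the four removed columns onto the eigenvectors of the minor with indices near $\alpha$ are almost Gaussian. The other eigenvectors contribute an almost deterministic term. Hence resampling the four columns can imitate any rotation of them which preserves their mean. Next, a deterministic lemma shows that this resampling approximately rotates $(u(1),\dots,u(4))$. Finally, we exhibit a function on $\R^4$ whose average over these rotations is zero, and whose average over all quadruples of coordinates of $\sqrt n\,u$ is essentially $(2|P|/n-1)^2$. The position of $\lambda_\alpha$ in the spectrum only affects the size of one error term.

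Several ideas come from earlier work. The second moment approach and the use of a central limit theorem conditionally on a minor are from \cite{HR}. The closest precedent for the rotations is due to Bourgade, Cipolloni, Henheik, Huang, and Knowles \cite[Section 2.3]{BCHHK}. They split the spectrum of a minor into near and far parts to show that a fixed block of the Green function at a random bulk energy is orthogonally invariant in the limit, and they use this to prove eigenvalue universality. We need a quantitative statement about one eigenvector with a prescribed index, and we prove it directly. Lemma \ref{lem:gap} follows the argument of \cite{NTV}. The test function is built from Stein's equation \cite{Stein}; obtaining that equation from infinitesimal rotations is an idea used in \cite{Meckes}.

We quote three results. Put $\sigma^2=p(1-p)$. An event has \emph{overwhelming probability} if its complement has probability $O(n^{-a})$ for every fixed $a$, uniformly in the parameters which are not fixed. The first result is a weak form of the local semicircle law. See \cite[Definition 1.1 and Proposition 2.4]{HHW} for a formulation that allows a zero diagonal.

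\begin{thm}[{\cite[Theorem 2.9]{EKYY}}]\label{thm:local}
Fix $p_0<1$ and $\zeta>0$. Let $n^{-1/2}\le p\le p_0$, $E\in\R$, and $n^{-1+\zeta}\le\eta\le1$. With overwhelming probability, all diagonal entries of $\big(A/(\sigma\sqrt n)-E-\mathrm{i}\eta\big)^{-1}$ are at most $2$ in absolute value.
\end{thm}

The second is the rigidity of eigenvalues, which is needed only at the edge. Define $\gamma_\beta\in[-2,2]$ by $\frac1{2\pi}\int_{\gamma_\beta}^2\sqrt{4-x^2}\,dx=\beta/n$.

\begin{thm}[{\cite[Theorem 2.2]{EYY}}]\label{thm:rigid}
Fix $p\in(0,1)$ and $\xi>0$. With overwhelming probability, the eigenvalues $\nu_1\ge\dots\ge\nu_n$ of $(A-\E A)/(\sigma\sqrt{n-1})$ satisfy $|\nu_\beta-\gamma_\beta|\le n^{-2/3+\xi}$ for all $\beta$.
\end{thm}

The third is Zaitsev's version of the multivariate central limit theorem \cite{Z}, in the form stated in \cite[(1.1)]{BM}.

\begin{thm}\label{thm:clt}
Let $Y$ be a sum of independent centered random vectors in $\R^d$, each of Euclidean norm at most $b$. For any $t>0$, these vectors can be coupled with a centered Gaussian vector $Y'$ having the same covariance as $Y$ so that
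\[
\PP(\|Y-Y'\|_2>t)\le Cd^2\exp\big(-ct/(d^2b)\big).
\]
\end{thm}

We also use the Berry--Esseen, Hoeffding, and Hanson--Wright inequalities, and the standard bound $\|A-\E A\|\le C\sqrt n$, which holds with overwhelming probability. For the last three, see \cite[Theorems 2.2.6 and 6.2.1, Corollary 4.4.8]{V}.

\subsection{Notation}
The letters $c,C$ denote positive absolute constants whose values may vary. We write $\|\cdot\|$ and $\|\cdot\|_{HS}$ for the operator and Hilbert--Schmidt norms, and $\one$ for a vector of ones of the appropriate dimension. For $x\in\R^n$, let $x^\circ\in\R^4$ consist of the first four coordinates of $x$, and set
\[
\|x\|_*=\|x\|_2+\sqrt n\,\|x^\circ\|_2 .
\]
Let $\cO$ be the group of orthogonal $4\times4$ matrices $O$ with $O\one=\one$, and let $dO$ be its Haar probability measure.

We fix $\xi\in(0,1/100)$ and $p_0<1$, put $L=n^\xi$, and assume that
\[
p\le p_0,\qquad\sigma^2\ge1/L.
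\]
The notation $X\lesssim Y$ means that $X\le L^CY$ for all sufficiently large $n$. The exponent $C$ does not depend on $\xi$ or $p_0$.

\section{Non-leading eigenvector}

Fix $2\le\alpha\le n$. Both theorems will follow from one estimate.

\begin{prop}\label{prop:main}
Let $K\ge L^2$ and $\theta>0$ be such that, with overwhelming probability,
\begin{equation}\label{eq:far}
\sum_{\beta:\,|\beta-\alpha|>K}\frac1{n(\lambda_\beta-\lambda_\alpha)^2}\le\theta^2 .
\end{equation}
Set $\tau=\theta+K^{5/2}n^{-1/2}$. Then $\E(2|P|/n-1)^2\lesssim\tau$. Consequently, for any $s>0$,
\begin{equation}\label{eq:tail}
\PP\big(|P|\vee|N|\ge(1/2+s)n\big)\lesssim\tau/s^2 .
\end{equation}
\end{prop}

The consequence is Chebyshev's inequality applied to $u$ and to $-u$. Note that $\tau\ge n^{-1/2}$. We may also assume that $\tau\le1$.

\subsection{A typical sample of $A$}

\begin{definition}
A symmetric $m\times m$ matrix $M$ with $n-4\le m\le n$ is \emph{typical} if
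\begin{enumerate}
\item[(T1)] each unit eigenvector $v$ of $M$ satisfies $\|v\|_\infty\le L/\sqrt n$;
\item[(T2)] each interval of length $n^{-1/2}$ contains at most $L$ eigenvalues of $M$;
\item[(T3)] $\|M-p\one\one^\top\|\le C_0\sqrt n$, where $C_0$ is a large absolute constant.
\end{enumerate}
\end{definition}

The adjacency matrix $M$ of $G(m,p)$ is typical with overwhelming probability. Indeed, (T3) is the norm bound quoted above. Apply Theorem \ref{thm:local} with $\eta=L/(4n)$ at all points $E\in\eta\Z\cap[-n,n]$. Taking imaginary parts, we get $\sum v_\beta(i)^2\le4\eta=L/n$ for each $i$. Here the sum is over those vectors of an orthonormal eigenbasis whose eigenvalues lie within $\sigma\sqrt m\,\eta$ of $\sigma\sqrt m\,E$. Since $\sigma\sqrt m\,\eta\ge n^{-1/2}$, this gives (T1), and summation over $i$ gives (T2).

We record some consequences. If the eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ satisfy (T2), then for all $\beta$ and all $E\in\R$,
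\begin{equation}\label{eq:count}
\sqrt n\,|\lambda_\beta-\lambda_\alpha|\ge\frac{|\beta-\alpha|}L-1,
\qquad
\sum_{\gamma=1}^n\frac1{1+\sqrt n\,|\lambda_\gamma-E|}\le CL\log n\lesssim1 .
\end{equation}
If $M$ satisfies (T3), then its non-leading eigenvalues lie in $[-C_0\sqrt n,C_0\sqrt n]$, and
\begin{equation}\label{eq:ones}
\|(M-E)\one-pm\one\|_2\le3C_0n\qquad\text{whenever }|E|\le2C_0\sqrt n .
\end{equation}

We also need to know that $\lambda_\alpha$ is rarely very close to another eigenvalue. The spacing scale of the bulk suffices for this, even at the edge. Put
\[
g(A)=\min\Big\{1,\ \sqrt n\min_{\beta\ne\alpha}|\lambda_\beta-\lambda_\alpha|\Big\}.
\]

\begin{lem}\label{lem:gap}
For any $t>0$, we have $\PP(g(A)\le t)\lesssim t+n^{-1/2}$.
\end{lem}

\begin{proof}
It is enough to bound the probability that $\lambda_\beta-\lambda_{\beta+1}\le t/\sqrt n$ for a given $\beta<n$. Let $A^{(i)}$ be the minor of $A$ with vertex $i$ removed, and let $a_i\in\{0,1\}^{n-1}$ be the removed column. Let $\mu$ be the $\beta$-th eigenvalue of $A^{(i)}$, and let $v_i$ be a corresponding unit eigenvector depending only on $A^{(i)}$. By interlacing, $\mu\in[\lambda_{\beta+1},\lambda_\beta]$. Let $x$ be a unit eigenvector of $A$ for $\lambda_\beta$, and let $x^{(i)}$ be $x$ without its $i$-th coordinate. Then $x(i)a_i=(\lambda_\beta-A^{(i)})x^{(i)}$, so
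\[
|x(i)|\,|\ip{a_i}{v_i}|=(\lambda_\beta-\mu)\,|\ip{x^{(i)}}{v_i}|\le\lambda_\beta-\lambda_{\beta+1}.
\]
If $A$ is typical, (T1) shows that $|x(i)|\ge1/(2\sqrt n)$ for at least $n/(2L^2)$ indices $i$. If also $\lambda_\beta-\lambda_{\beta+1}\le t/\sqrt n$, all these indices satisfy $|\ip{a_i}{v_i}|\le2t$. On the other hand, conditionally on a typical $A^{(i)}$, the Berry--Esseen inequality bounds the probability that $|\ip{a_i}{v_i}|\le2t$ by
\[
C(t+\|v_i\|_\infty)/\sigma\lesssim t+n^{-1/2}.
\]
Markov's inequality for the number of such indices finishes the proof.
\end{proof}

\subsection{Perturbation of an eigenvector}

The two matrices we will compare are not close in norm. They become close after a change of variables, and the next deterministic lemma shows that this is enough.

\begin{lem}\label{lem:pert}
Let $A,\tilde A$ be symmetric $n\times n$ matrices satisfying \textup{(T2)}. Let $(\lambda_\beta,u_\beta)$ and $(\tilde\lambda_\beta,\tilde u_\beta)$ be their eigenvalues, in non-increasing order, and orthonormal eigenvectors. Assume that $\|u_\beta\|_*,\|\tilde u_\beta\|_*\le3L$ for all $\beta$. Suppose that a matrix $S$ and a number $\delta>0$ satisfy, for all $x,y\in\R^n$,
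\begin{gather}
\|Sx-x\|_*\le\delta\|x\|_*,\label{eq:S1}\\
\sqrt n\,\big|\ip{(\tilde A-\lambda_\alpha)Sx}{Sy}-\ip{(A-\lambda_\alpha)x}{y}\big|\le\delta\|x\|_*\|y\|_* .\label{eq:S2}
\end{gather}
Then $\min_\pm\|u_\alpha\pm\tilde u_\alpha\|_*\lesssim\min\{1,\delta/g(\tilde A)\}$.
\end{lem}

\begin{proof}
Write $g=g(\tilde A)$. The left side is at most $6L$, so we may assume that $\delta\le L^{-C}g$ with $C$ as large as we need. In particular, $S$ is invertible and $\|S^{-1}y\|_*\le2\|y\|_*$. Put
\[
d_\beta=\sqrt n\,|\lambda_\beta-\lambda_\alpha|,\qquad \tilde d_\beta=\sqrt n\,|\tilde\lambda_\beta-\lambda_\alpha| .
\]

We first show that $\tilde d_\alpha\le g/2$. Negating both matrices and reversing the indices if necessary, assume that $\tilde\lambda_\alpha\le\lambda_\alpha$. By counting dimensions, there is a unit vector $x=\sum_{\beta\le\alpha}c_\beta u_\beta$ with $Sx\in\operatorname{span}(\tilde u_\alpha,\dots,\tilde u_n)$. Let $Q=\sum d_\beta c_\beta^2=\sqrt n\ip{(A-\lambda_\alpha)x}{x}$. By the Cauchy--Schwarz inequality and \eqref{eq:count},
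\[
\|x\|_*^2\lesssim\Big(\sum|c_\beta|\Big)^2\le(1+Q)\sum\frac1{1+d_\beta}\lesssim1+Q .
\]
Since $\sqrt n\ip{(\tilde A-\lambda_\alpha)Sx}{Sx}\le-\tilde d_\alpha\|Sx\|_2^2$, inequality \eqref{eq:S2} gives
\[
Q+\tilde d_\alpha\|Sx\|_2^2\le\delta\|x\|_*^2\lesssim\delta(1+Q).
\]
Hence $Q\le1$ and $\|x\|_*\lesssim1$. Then $\|Sx\|_2\ge1/2$ by \eqref{eq:S1}. Thus $\tilde d_\alpha\lesssim\delta$, and so $\tilde d_\alpha\le g/2$.

It follows that for $\beta\ne\alpha$ we have $\tilde d_\beta\ge g/2$, and therefore $\tilde d_\beta\ge g(1+\tilde d_\beta)/3$. Expand $Su_\alpha=\sum b_\beta\tilde u_\beta$. Taking $x=u_\alpha$ and $y=S^{-1}\tilde u_\beta$ in \eqref{eq:S2}, we get $\tilde d_\beta|b_\beta|\lesssim\delta$. By \eqref{eq:S1} and \eqref{eq:count},
\[
\|u_\alpha-b_\alpha\tilde u_\alpha\|_*\lesssim\delta+\sum_{\beta\ne\alpha}|b_\beta|
\lesssim\delta+\frac\delta g\sum_\beta\frac1{1+\tilde d_\beta}\lesssim\frac\delta g .
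\]
As $u_\alpha$ and $\tilde u_\alpha$ are unit vectors, this also gives $\big||b_\alpha|-1\big|\lesssim\delta/g$. The lemma follows.
\end{proof}

\subsection{Rotation of four coordinates}

Let $Z(A)=\sqrt n\,u^\circ$ if $A$ is typical, and $Z(A)=0$ otherwise. Then $\|Z(A)\|_2\le2L$.

\begin{lem}\label{lem:rot}
For each $O\in\cO$, one can couple $A$ with a matrix $A'$ of the same distribution so that, with overwhelming probability,
\[
\min_\pm\|Z(A)\pm OZ(A')\|_2\lesssim\min\{1,\tau/g(A')\}.
\]
\end{lem}

\begin{proof}
We keep the blocks $D$ and $B$ below, of sizes $4\times4$ and $(n-4)\times(n-4)$, and resample $W$:
\[
A=\begin{pmatrix}D&W^\top\\W&B\end{pmatrix},\qquad
A'=\begin{pmatrix}D&W'^\top\\W'&B\end{pmatrix}.
\]
If $B$ is not typical, take $W'=W$. From now on, condition on a typical $B$ with eigenvalues $\mu_1\ge\dots\ge\mu_{n-4}$ and orthonormal eigenvectors $v_\beta$. Call $\beta$ \emph{near} if $|\beta-\alpha|\le2K$, and \emph{far} otherwise.

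\emph{1. Near eigenvectors.} Let $V$ be the matrix whose columns are the near eigenvectors, and put $X=W-p\one\one^\top$. Regard $V^\top X$ and $V^\top XO^\top$ as vectors of dimension at most $20K$. Each is a sum of independent centered vectors, one for each row of $X$. By (T1), these summands have norm $\lesssim\sqrt{K/n}$. Both sums have covariance $\sigma^2I$. By Theorem \ref{thm:clt}, each sum can be coupled with a $N(0,\sigma^2I)$ vector so that the error is $\lesssim K^{5/2}n^{-1/2}$ with overwhelming probability.

Glue the two couplings along the Gaussian vector, independently of $D$. This defines $W'$ with the same conditional law as $W$. Set $\tilde W=W'O^\top$. Since $O\one=\one$, the matrices $W$ and $\tilde W$ have the same mean. Hence, with overwhelming probability,
\begin{equation}\label{eq:near}
\|V^\top(W-\tilde W)\|\lesssim\tau .
\end{equation}

\emph{2. Far eigenvectors.} For $E\in n^{-1}\Z\cap[-2C_0\sqrt n,2C_0\sqrt n]$ different from the far eigenvalues, let
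\[
R=R(E)=\sum_{\beta\text{ far}}\frac{v_\beta v_\beta^\top}{\mu_\beta-E},
\qquad\text{so that}\qquad (B-E)R=I-VV^\top .
\]
The conditional mean of $W^\top RW$ is $\Gamma=\sigma^2\operatorname{Tr}(R)I_4+p^2\ip{R\one}{\one}\one\one^\top$, and $O\Gamma O^\top=\Gamma$. Apply the Hanson--Wright inequality to the entries of $X^\top R^2X$ and $X^\top RX$, and Hoeffding's inequality to those of $X^\top R\one$. With overwhelming probability, for all these $E$ simultaneously,
\[
\|RX\|\lesssim\|R\|_{HS},\qquad\|W^\top RW-\Gamma\|\lesssim\|R\|_{HS}+p\|R\one\|_2 ,
\]
and the same holds for $W'$.

Assume that these bounds hold, together with \eqref{eq:far} and \eqref{eq:near}, and that $A$ and $A'$ are typical. Choose the grid point $E$ so that $|E-\lambda_\alpha|\le1/n$. By \eqref{eq:count}, each eigenvalue appearing in \eqref{eq:far} is at distance at least $n^{-1/2}$ from $\lambda_\alpha$. The interlacing $\lambda_{\beta+4}\le\mu_\beta\le\lambda_\beta$ therefore shows that $R$ is defined and $\|R\|_{HS}\le2\sqrt n\,\theta$. Applying $R$ to the vector in \eqref{eq:ones}, with $M=B$, we get
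\[
p(n-4)\|R\one\|_2\le\sqrt n+3C_0n\|R\| .
\]
Thus $p\|R\one\|_2\lesssim\sqrt n\,\tau$, and we conclude that
\begin{equation}\label{eq:farbound}
\|R(W-\tilde W)\|+\|W^\top RW-\tilde W^\top R\tilde W\|\lesssim\sqrt n\,\tau .
\end{equation}

\emph{3. Change of variables.} Let
\[
\tilde A=(O\oplus I)A'(O\oplus I)^\top=\begin{pmatrix}ODO^\top&\tilde W^\top\\\tilde W&B\end{pmatrix},
\qquad
S=\begin{pmatrix}I&0\\R(W-\tilde W)&I\end{pmatrix}.
\]
By \eqref{eq:farbound}, $\|Sx-x\|_*\lesssim\tau\|x\|_*$. Using $(B-E)R=I-VV^\top$ and $R(B-E)R=R$, we compute
\[
S^\top(\tilde A-E)S-(A-E)=
\begin{pmatrix}
ODO^\top-D+W^\top RW-\tilde W^\top R\tilde W&(\tilde W-W)^\top VV^\top\\
VV^\top(\tilde W-W)&0
\end{pmatrix}.
\]
The upper left block has norm $\lesssim\sqrt n\,\tau$, by \eqref{eq:farbound} and $\|D\|\le3$. The off-diagonal blocks have norm $\lesssim\tau$, by \eqref{eq:near}. This gives \eqref{eq:S2} with some $\delta\lesssim\tau$ and with $E$ in place of $\lambda_\alpha$. Replacing $E$ by $\lambda_\alpha$ adds at most
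\[
n^{-1/2}\big(\|Sx\|_2\|Sy\|_2+\|x\|_2\|y\|_2\big)\lesssim\tau\|x\|_*\|y\|_*
\]
to the left side. The matrix $\tilde A$ has the same eigenvalues as $A'$, and its eigenvectors are the images of those of $A'$ under $O\oplus I$, which preserves $\|\cdot\|_*$. So Lemma \ref{lem:pert} applies and yields the claim.
\end{proof}

\subsection{Estimate of the signs}

Let $h(t)=1$ for $t\ge0$ and $h(t)=-1$ for $t<0$. Define
\[
f(t)=-\int_0^\infty e^{-|t|s-s^2/2}\,ds,\qquad F(t)=tf(t)+h(t).
\]
Since $\int_0^\infty(|t|+s)e^{-|t|s-s^2/2}\,ds=1$, we have $F(t)=h(t)\int_0^\infty se^{-|t|s-s^2/2}\,ds$. Thus $f'=F$ away from zero, which is Stein's equation for $h$. The function $f$ is even, bounded, and Lipschitz. The function $F$ is bounded, and it is odd away from zero and Lipschitz on each half-line. Our test function on $\R^4$ is
\[
\phi(x)=h(x_4)\big[(x_2-x_3)\,x_2F(x_1)+(x_3-x_1)f(x_1)\big].
\]
To describe its oscillation, let $r(x)$ be the distance from $x$ to the line $\R\one$, and put
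\[
\omega(x,\delta)=\delta+r(x)\cdot\#\{i\in\{1,4\}:|x_i|\le\delta\}.
\]

\begin{lem}\label{lem:test}
Let $x,y\in\R^4$ have norm at most $2L$, and let $\delta>0$.
\begin{enumerate}
\item[(i)] $\int_\cO\phi(Ox)\,dO=0$.
\item[(ii)] If $\min_\pm\|y\pm x\|_2\le\delta$, then $|\phi(y)-\phi(x)|\lesssim\omega(x,\delta)$.
\item[(iii)] $\int_\cO\omega(Ox,\delta)\,dO\le4\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The equation $\dot x=(x_2-x_3,\,x_3-x_1,\,x_1-x_2,\,0)$ generates a periodic one-parameter subgroup $(U_s)$ of $\cO$. Along any trajectory, $x_4$ is constant and
\[
\frac{d}{ds}\big[h(x_4)\,x_2f(x_1)\big]=\phi(x)
\]
except at isolated times. (If $x_1$ vanishes identically, then $x_2=x_3$ and the identity still holds.) So $\phi$ has mean zero over a period of each trajectory. It remains to average the equality $\int\phi(Ox)\,dO=\int\phi(U_sOx)\,dO$ over a period.

(ii) Suppose that $|x_1|,|x_4|>\delta$. Then $\phi(-x)=\phi(x)$, and the segment from $y$ to the nearer of $\pm x$ avoids the discontinuities of $\phi$. Hence $|\phi(y)-\phi(x)|\lesssim\delta$. In the remaining case, use $|\phi(x)|\lesssim r(x)$ and $|\phi(y)|\lesssim r(y)\le r(x)+\delta$.

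(iii) We have $r(Ox)=r(x)$, and may assume that $r(x)>0$. For a Haar distributed $O$, the projection of $Ox$ onto the three-dimensional space $\one^\perp$ is uniform on the sphere of radius $r(x)$. By Archimedes' theorem, each coordinate $(Ox)_i$ is uniform on an interval of length $\sqrt3\,r(x)$. So $r(x)\,\PP(|(Ox)_i|\le\delta)\le2\delta/\sqrt3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Write $Z=Z(A)$ and $\Delta=L^C\min\{1,\tau/g(A)\}$, where $L^C$ is the factor implicit in Lemma \ref{lem:rot}. That lemma and Lemma \ref{lem:test}(ii) show that for each $O\in\cO$,
\[
|\E\phi(Z)-\E\phi(OZ)|\lesssim\E\,\omega(OZ,\Delta)+n^{-1}.
\]
Here we used that $A'$ has the same law as $A$, so the coupling no longer appears. Integrate over $O$, and apply Lemma \ref{lem:test}(i), (iii) and Lemma \ref{lem:gap}:
\begin{equation}\label{eq:phi}
|\E\phi(Z)|\lesssim\E\min\{1,\tau/g(A)\}+n^{-1}
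\le\tau+\int_\tau^1\PP\big(g(A)\le\tau/s\big)\,ds+n^{-1}\lesssim\tau .
\end{equation}
The rule for choosing $u$ was arbitrary. After relabeling the vertices, \eqref{eq:phi} therefore holds for any four distinct coordinates of $z=\sqrt n\,u$.

Now let $A$ be typical, and denote the average over the coordinates of $z$ by a bar. Then $\overline{z^2}=1$ and $\bar h=2|P|/n-1$. Take the inner product of $u$ with the vector in \eqref{eq:ones} for $M=A$ and $E=\lambda_\alpha$. This gives $|\ip{\one}{u}|\le3C_0/p$, so $|\bar z|\lesssim n^{-1/2}$. Since $\bar F-\overline{zf}=\bar h$,
\[
\frac1{n^4}\sum_{i,j,k,l}\phi(z_i,z_j,z_k,z_l)
=\bar h\,\big[(1-\bar z^2)\bar F+\bar z\bar f-\overline{zf}\,\big]
=\bar h^2+O(|\bar z|).
\]
By (T1), the quadruples with a repeated index contribute $\lesssim1/n$ to the left side. Take the expectation over the event that $A$ is typical and use \eqref{eq:phi}. Since $|\bar h|\le1$ on the complement of this event, we obtain $\E\bar h^2\lesssim\tau$.
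\end{proof}

\section{Bulk eigenvector}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
Take $p_0=1/2$ and $c=\xi/2$, where $\xi$ is chosen below. Then $\sigma^2\ge1/L$ for large $n$. Let $K=n^{1/6}$. If $A$ is typical and $|\beta-\alpha|>K$, then \eqref{eq:count} gives $\sqrt n\,|\lambda_\beta-\lambda_\alpha|\ge|\beta-\alpha|/(2L)$. Hence \eqref{eq:far} holds with $\theta=4LK^{-1/2}$, and $\tau\lesssim n^{-1/12}$. By \eqref{eq:tail} with $s=n^{-1/30}$, the probability in question is at most $n^{C\xi-1/60}$. Choose $\xi$ so that $C\xi\le1/150$.
\end{proof}

\section{Edge eigenvector}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Take $p_0=p$ and $K=L^2$, and let $\min\{\alpha,n-\alpha\}\le L$. The matrix $A+pI$ is the sum of $A-\E A$ and a positive semidefinite matrix of rank one. Also, $\gamma_{\beta-1}-\gamma_\beta\le Cn^{-2/3}$. By interlacing and Theorem \ref{thm:rigid}, with overwhelming probability,
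\[
\frac{\lambda_\beta+p}{\sigma\sqrt{n-1}}=\gamma_\beta+O(Ln^{-2/3})\qquad\text{for all }\beta\ge2 .
\]
The numbers $2-\gamma_\beta$ and $2+\gamma_\beta$ are comparable to $(\beta/n)^{2/3}$ and $(1-\beta/n)^{2/3}$ respectively. Therefore $|\gamma_\beta-\gamma_\alpha|\ge c(|\beta-\alpha|/n)^{2/3}$ whenever $|\beta-\alpha|>K$. This dominates the error above, since $K^{2/3}=L^{4/3}$. Thus
\[
|\lambda_\beta-\lambda_\alpha|\ge c\,\sigma n^{-1/6}|\beta-\alpha|^{2/3}\qquad\text{whenever }|\beta-\alpha|>K;
\]
the case $\beta=1$ follows from the case $\beta=2$. As $\sum j^{-4/3}<\infty$, condition \eqref{eq:far} holds with $\theta=Ln^{-1/3}$, and $\tau\lesssim n^{-1/3}$. By \eqref{eq:tail} with $s=n^{-1/6+\eps}$, the probability in question is at most $n^{C\xi-2\eps}$. Choose $\xi$ so that $C\xi\le\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} S. Arora and A. Bhaskara, \emph{Eigenvectors of random graphs: delocalization and nodal domains}, manuscript.

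\bibitem{BM} P. Berthet and D. M. Mason, \emph{Revisiting two strong approximation results of Dudley and Philipp}, High Dimensional Probability, IMS Lecture Notes Monogr. Ser. 51 (2006), 155--172; arXiv:math/0612701.

\bibitem{BCHHK} P. Bourgade, G. Cipolloni, J. Henheik, J. Huang, and A. Knowles, \emph{Bulk universality for Erd\H{o}s--R\'enyi graphs with diverging mean degree}, arXiv:2612.28928.

\bibitem{BHY} P. Bourgade, J. Huang, and H.-T. Yau, \emph{Eigenvector statistics of sparse random matrices}, Electron. J. Probab. 22 (2017), 38 pp.

\bibitem{DLL} Y. Dekel, J. R. Lee, and N. Linial, \emph{Eigenvectors of random graphs: nodal domains}, Random Structures Algorithms 39 (2011), 39--58.

\bibitem{EKYY} L. Erd\H{o}s, A. Knowles, H.-T. Yau, and J. Yin, \emph{Spectral statistics of Erd\H{o}s--R\'enyi graphs I: local semicircle law}, Ann. Probab. 41 (2013), 2279--2375.

\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau, and J. Yin, \emph{Rigidity of eigenvalues of generalized Wigner matrices}, Adv. Math. 229 (2012), 1435--1515.

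\bibitem{HHW} Y. He, J. Huang, and C. Wang, \emph{Extremal eigenvectors of sparse random matrices}, arXiv:2501.16444.

\bibitem{HR} H. Huang and M. Rudelson, \emph{Size of nodal domains of the eigenvectors of a $G(n,p)$ graph}, arXiv:1905.00447.

\bibitem{Meckes} E. Meckes, \emph{Linear functions on the classical matrix groups}, Trans. Amer. Math. Soc. 360 (2008), 5355--5366.

\bibitem{NTV} H. Nguyen, T. Tao, and V. Vu, \emph{Random matrices: tail bounds for gaps between eigenvalues}, Probab. Theory Related Fields 167 (2017), 777--816.

\bibitem{RVgaps} M. Rudelson and R. Vershynin, \emph{No-gaps delocalization for general random matrices}, Geom. Funct. Anal. 26 (2016), 1716--1776.

\bibitem{Stein} C. Stein, \emph{Approximate Computation of Expectations}, IMS Lecture Notes Monogr. Ser. 7, 1986.

\bibitem{V} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge Univ. Press, 2018.

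\bibitem{Z} A. Yu. Zaitsev, \emph{Estimates of the L\'evy--Prokhorov distance in the multivariate central limit theorem for random variables with finite exponential moments}, Theory Probab. Appl. 31 (1987), 203--220.

\end{thebibliography}

\end{document}
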